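\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{note}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\a{\mathfrak{a}}
\def\R{{\bf R}}
\def\X{\mathsf{X}}
\def\bb{{\bf b}}
\def\hh{\mathsf{h}}
\def\NN{\mathsf{N}}
\def\PP{\mathsf{P}}
\def\Sp{\Sigma^{++}}

\begin{document}

\allowdisplaybreaks

\begin{center}
{\bf Sharp estimates for the full Opdam-Cherednik heat kernel\\ of an arbitrary root system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
We determine the heat kernel of the Opdam-Cherednik Laplacian, reflection terms included, up to multiplicative constants. The result holds for all times, all pairs of Weyl chambers, all root systems and all positive multiplicities. The bound is a finite sum of explicit integrals. For $t\geq1$ and $(X-Y)/t$ inside an explicit polytope, it reduces to a Gaussian in $|X-Y|$ times a product over the roots. In rank 1 we evaluate it everywhere and show that the Gaussian form fails beyond the polytope.

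\section{Introduction and main results}

\subsection{Basics on Opdam-Cherednik analysis}
Let $\Sigma$ be a crystallographic root system, reduced or not, which spans $\a=\R^d$. We write $\alpha(X)=\langle\alpha,X\rangle$ and $\alpha^\vee=2\alpha/|\alpha|^2$. The reflections $\sigma_\alpha$ generate the Weyl group $W$. We denote by $\Sigma^+$ the positive roots, by $\Sp$ the indivisible ones among them, and by $\a^+$ the open chamber. The point of $W\cdot X$ in $\overline{\a^+}$ is $X^+$.

Fix a $W$-invariant function $k\colon\Sigma\to(0,\infty)$, extended by $0$ outside $\Sigma$, and put
\[
\kappa_\alpha=k(\alpha)+k(2\alpha),\qquad \rho=\sum_{\alpha\in\Sigma^+}k(\alpha)\,\alpha,\qquad
\omega=\prod_{\alpha\in\Sigma^+}|2\sinh\alpha|^{2k(\alpha)}.
\]
The Cherednik operators and their Laplacian are
\begin{align*}
T_\xi&=\partial_\xi+\sum_{\alpha\in\Sigma^+}k(\alpha)\,\alpha(\xi)\,(1+\coth\alpha)\,(1-\sigma_\alpha)-\rho(\xi),\\
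L&=\sum_{j=1}^dT_{{\bf e}_j}^2-|\rho|^2=L_0+\sum_{\beta\in\Sp}r_\beta\,(\sigma_\beta-1),
\end{align*}
where $L_0=\omega^{-1}\,{\rm div}(\omega\nabla)$ and $r_\beta=\sum_{\alpha\in\{\beta,2\beta\}}k(\alpha)|\alpha|^2\sinh^{-2}\alpha$. The heat kernel $p_t(X,Y)$ is the kernel of $P_t=e^{tL}$ with respect to $\omega(Y)\,dY$. Its $W$-invariant version is $h_t(X,Y)=\sum_{w\in W}p_t(X,wY)$.

\subsection{Sharp bounds for the heat kernel}
We write $f\lesssim g$ if $f\leq Cg$ with $C$ depending only on $\Sigma$ and $k$, and $f\asymp g$ if $f\lesssim g\lesssim f$.

The size of $p_t(X,0)$ was found by Anker, Ji and Ostellari \cite{AJ,AO} on symmetric spaces, and by Schapira \cite{S1} for all multiplicities. Graczyk and Sawyer conjectured uniform estimates for the hypergeometric functions, and proved them in type $A$ and in rank 1 \cite{GS1}. They then proposed an estimate for $h_t$ \cite{GS2}. Plewa \cite{Pl} proved a corrected form of it in rank 1, namely $h_t\asymp\hh_t$, where
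\begin{multline}\label{hh}
\hh_t(X,Y)=t^{-d/2}\,e^{-|\rho|^2t-\rho(X+Y)-|X-Y|^2/4t}\\
\times\prod_{\alpha\in\Sp}(1+\alpha(X))(1+\alpha(Y))\,
\frac{\big(t+(1+\alpha(X))(1+\alpha(Y))\big)^{\kappa_\alpha-1}}{(t+\alpha(X)\alpha(Y))^{\kappa_\alpha}}.
\end{multline}

These results do not see the reflection terms of $L$. Sharp bounds for $p_t$ itself are described in \cite{MS} as a long-standing open problem. We know of no such bound for points in different chambers, even in rank 1. For the rational Dunkl kernel, see \cite{AT,DH}.

To state the answer, let $\beta\in\Sp$ and $X,Y,Z\in\a^+$, and define
\begin{align*}
\NN_\beta(s,X,Z)&=\hh_s(X,Z)\,\sinh^{-2}\Big(\beta(Z)+\frac{s}{s+\beta(X)}\Big),\\
(K*K')(t,X,Y)&=\int_0^t\int_{\a^+}K(s,X,Z)\,K'(t-s,Z,Y)\,\omega(Z)\,dZ\,ds.
\end{align*}

\begin{theorem}\label{A}
For all $t>0$, $X,Y\in\a^+$ and $w\in W$,
\[
p_t(X,wY)\asymp\sum_{\sigma_{\beta_1}\cdots\sigma_{\beta_m}=w}(\NN_{\beta_1}*\cdots*\NN_{\beta_m}*\hh)(t,X,Y).
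\]
The sum is over $0\leq m<|W|$ and $\beta_1,\dots,\beta_m\in\Sp$. For $w=1$ it is $\asymp\hh_t(X,Y)$.
\end{theorem}

Since $p_t$ is continuous and $p_t(wX,wY)=p_t(X,Y)$, this covers all pairs of points. Below a critical speed the integrals can be eliminated. Write $x_\pm=\max\{\pm x,0\}$.

\begin{theorem}\label{B}
Let $0<\varepsilon<2$. Suppose that $t\geq1$ and that $X,Y\in\a$ satisfy
\begin{equation}\label{poly}
|\alpha(X-Y)|\leq(2-\varepsilon)\,|\alpha|^2\,t\qquad\text{for all }\alpha\in\Sp.
\end{equation}
Then, with constants depending also on $\varepsilon$,
\begin{multline*}
p_t(X,Y)\asymp t^{-d/2}\,e^{-|\rho|^2t-\rho(X^++Y^+)-|X-Y|^2/4t}\\
\times\prod_{\alpha\in\Sp}\min\Big\{1,\frac{1+|\alpha(X)|+|\alpha(Y)|+(\alpha(X)\alpha(Y))_+}{t}\Big\}.
\end{multline*}
\end{theorem}

\begin{remark}
The Gaussian involves $|X-Y|$, whereas in the rational theory it involves $|X^+-Y^+|$. The constant $2$ in \eqref{poly} cannot be increased (Remark \ref{sharp}). In rank 1 we evaluate Theorem \ref{A} for all values of the variables. In higher rank, and for different chambers, we do not reduce the integrals to a closed form outside the range of Theorem \ref{B}.
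\end{remark}

\subsection{Outline of the paper}
Section \ref{tech} contains a gradient inequality and a description of $p_t$ by Poisson clocks. We need the estimate conjectured in \cite{GS1} and the estimate $h_t\asymp\hh_t$ in every rank, and Section \ref{inv} proves them. Theorems \ref{A} and \ref{B} are proved in Sections \ref{PA} and \ref{PB}. Section \ref{one} treats rank 1.

Several ideas are borrowed. Restricting the eigenvalue equations to a ray comes from \cite{Op,S1}. Splitting the process into a radial part and jumps comes from \cite{Ch,S2}. Sums over chains of reflections appear in \cite{DH}. The upper bound in Section \ref{PB} combines the exponential weights of Davies \cite{Da} with a ``3G'' inequality of the kind used for Schr\"odinger perturbations.

\section{Notation and technical results}\label{tech}

\begin{note}
We put $g_t(Z)=(4\pi t)^{-d/2}e^{-|Z|^2/4t}$. The vector $E\in\a^+$ is the one on which all simple roots equal $1$. The letters $c,C,N$ denote positive constants which may change from line to line.
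\end{note}

We use the following known facts.

(F1) \cite{Op,S1} The solution $G_\lambda$ of $T_\xi G_\lambda=\lambda(\xi)G_\lambda$, $G_\lambda(0)=1$, is entire in $\lambda$ and positive for real $\lambda$. It satisfies $|G_\lambda(X)|\lesssim e^{|{\rm Re}\,\lambda||X|}$. The hypergeometric function is $\phi_\lambda=|W|^{-1}\sum_wG_\lambda(w\,\cdot)$. On $\a^+$ we have $\phi_0\asymp e^{-\rho}\prod_{\Sp}(1+\alpha)$.

(F2) \cite[Part I]{HS} For generic $\lambda$, there is an absolutely convergent expansion on $\a^+$,
\[
\phi_\lambda=\sum_{w\in W}{\bf c}(w\lambda)\,e^{w\lambda-\rho}\sum_\mu\Gamma_\mu(w\lambda)\,e^{-2\mu}.
\]
Here $\mu$ runs over the sums of positive roots, $\Gamma_0=1$, and the $\Gamma_\mu$ obey the Harish-Chandra recursion. With $\lambda_\alpha=\alpha(\lambda)/|\alpha|^2$, the function ${\bf c}(\lambda)$ is a positive multiple of
\[
\prod_{\alpha\in\Sigma^+}\frac{\Gamma(\lambda_\alpha+k(\alpha/2)/2)}{\Gamma(\lambda_\alpha+k(\alpha/2)/2+k(\alpha))}.
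\]

(F3) \cite[Sections 4, 5]{S1} The kernel $p_t$ is smooth, positive, symmetric and invariant under the diagonal action of $W$. It is bounded for $t$ away from $0$, and it defines a conservative Feller semigroup. Let $\mathcal C$ be the space of smooth functions all of whose derivatives are $O((1+|X|)^{-N}e^{-\rho(X^+)})$ for all $N$. Then $P_t$ is a differentiable semigroup on $\mathcal C$ with generator $L$, and it commutes with the $T_\xi$. For $\lambda\in i\a$,
\begin{equation}\label{eigen}
P_t\phi_\lambda=e^{t(\langle\lambda,\lambda\rangle-|\rho|^2)}\phi_\lambda.
\end{equation}

\subsection{A gradient inequality}
Heckman's operator
\[
D_\xi=T_\xi+\sum_{\alpha\in\Sigma^+}k(\alpha)\alpha(\xi)\sigma_\alpha=\partial_\xi+\sum_{\alpha\in\Sigma^+}k(\alpha)\alpha(\xi)\coth\alpha\,(1-\sigma_\alpha)
\]
commutes with $P_t$, because $T_\xi$ and $W$ do.

\begin{lemma}\label{grad}
For $\xi,X,Y\in\a$, with $D_\xi$ acting on $X$,
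\[
\Big|D_\xi p_t(X,Y)+\frac{\langle\xi,X-Y\rangle}{2t}\,p_t(X,Y)\Big|\leq\sum_{\alpha\in\Sigma^+}k(\alpha)\,|\alpha(\xi)|\,p_t(\sigma_\alpha X,Y).
\]
\end{lemma}

\begin{proof}
Let $x_\xi$ be multiplication by $\langle\xi,X\rangle$. Let $\theta(s)=\coth s-s/\sinh^2s$, which increases from $-1$ to $1$. A direct computation gives
\[
[L,x_\xi]=2D_\xi+2B,\qquad B=\sum_{\alpha\in\Sigma^+}k(\alpha)\,\alpha(\xi)\,\theta(\alpha)\,\sigma_\alpha.
\]
These operators preserve $\mathcal C$. For $f\in C_c^\infty$, differentiate $P_{t-s}x_\xi P_sf$ in $s$ and integrate:
\[
2t\,D_\xi P_tf+x_\xi P_tf-P_tx_\xi f=-2\int_0^tP_{t-s}BP_sf\,ds.
\]
If $f\geq0$, then $|P_{t-s}\theta(\alpha)\sigma_\alpha P_sf|\leq P_{t-s}\sigma_\alpha P_sf=\sigma_\alpha P_tf$. Let $f\omega$ tend to a point mass.
\end{proof}

\begin{corollary}\label{mono}
{\rm(i)} The function $X\mapsto\omega(X)^{1/2}p_t(X,Y)/g_t(X-Y)$ is increasing on $\a^+$ in every direction $\xi\in\overline{\a^+}$.

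{\rm(ii)} Formula \eqref{eigen} holds for all real $\lambda$.
\end{corollary}

\begin{proof}
(i) For such $X$ and $\xi$, the lemma gives
\[
\Big(\partial_\xi+\partial_\xi\log\omega^{1/2}+\frac{\langle\xi,X-Y\rangle}{2t}\Big)p_t\geq\sum_{\alpha\in\Sigma^+}k(\alpha)\alpha(\xi)(\coth\alpha-1)\,\sigma_\alpha p_t\geq0.
\]
(ii) Apply the lemma at $wX$ with $\xi=wX$, and sum over $w$. The reflection terms of $D_\xi$ cancel, so
\[
\langle X,\nabla_X\log h_t\rangle\leq\frac{|X||Y|-|X|^2}{2t}+C|X|.
\]
Thus $h_t$ has Gaussian decay in each variable when the other is fixed. By (F1), formula \eqref{eigen} extends by analytic continuation.
\end{proof}

\subsection{Poisson clocks}
Let $(\X_s)$ be the Markov process on $\overline{\a^+}$ with transition density $h$. Write $\mathbb P$ and $\mathbb E$ for its bridge from $X$ to $Y$ in time $t$.

Given the path, attach to each $\beta\in\Sp$ an independent Poisson process on $(0,t)$ with intensity $r_\beta(\X_s)\,ds$. We call it the clock $\beta$. It may ring infinitely often, so we also use the \emph{truncated} clocks, thinned to the intensities $\min\{r_\beta,n\}$.

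A word $\bb=(\beta_1,\dots,\beta_m)$ \emph{occurs} if there are times $s_1<\dots<s_m$ such that the clock $\beta_i$ rings at $s_i$. Put
\[
\sigma_\bb=\sigma_{\beta_1}\cdots\sigma_{\beta_m},\qquad R_\bb(t,X,Y)=h_t(X,Y)\,\mathbb P(\bb\text{ occurs}).
\]

\begin{proposition}\label{clocks}
For $X,Y\in\a^+$ and every word $\bb$ of length $m$,
\[
p_t(X,\sigma_\bb Y)\geq2^{-(m+1)|W|}R_\bb(t,X,Y),\qquad
p_t(X,wY)\leq\sum_{\sigma_\bb=w,\ |\bb|<|W|}R_\bb(t,X,Y).
\]
In particular $p_t\asymp h_t$ on $\a^+\times\a^+$.
\end{proposition}

\begin{proof}
{\bf Step 1: bounded deterministic intensities.} Let $w_t$ be the product, in chronological order, of the reflections attached to all the rings. We first show that $w_t=1$ with probability at least $2^{-|W|}$. The argument is folklore in the study of averaging dynamics.

Double the intensities and keep each ring with probability $1/2$. Given the doubled clocks, the law of $w_t$ is a product of elements $(1+\sigma_\beta)/2$ of the group algebra. It is therefore obtained from the point mass at $1$ by repeatedly averaging two entries. By induction, whenever $j$ entries are nonzero, each of them is at least $2^{1-j}$. The entry at $1$ never vanishes, and the claim follows.

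Suppose now that $\bb$ occurs. Condition on the times $s_i$, where $s_i$ is the first ring of $\beta_i$ after $s_{i-1}$ and $s_0=0$. On the $m+1$ complementary intervals the clocks are independent Poisson processes, except that $\beta_i$ is switched off on $(s_{i-1},s_i)$. Hence $w_t=\sigma_\bb$ with conditional probability at least $2^{-(m+1)|W|}$.

Conversely, suppose $w_t=w$. Erasing loops in the sequence of partial products leaves a word which occurs, has product $w$, and has length less than $|W|$.

{\bf Step 2: removal of the truncation.} Let $H_t$ act by the kernel $h_t$ on each chamber separately. Put $\mathcal J=L-L_0$, and let $\mathcal J^n$ be the same operator with $\min\{r_\beta,n\}$ in place of $r_\beta$.

With truncated clocks, $w_s\X_s$ is a Markov process. Its semigroup $P^n_t$ is the perturbation of $H_t$ by the bounded operator $\mathcal J^n$, and its kernel at $(X,wY)$ is $h_t(X,Y)\,\mathbb P(w_t=w)$. Both $H_t$ and $P^n_t$ are contractions of $L^1(\phi_0\omega)$.

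Let $f\in C_c^\infty$. Green's formula for $L_0$ on a chamber has no boundary term, since $\omega$ vanishes on the walls. It gives $P_tf=H_tf+\int_0^tH_{t-s}\mathcal JP_sf\,ds$. Therefore
\[
P_tf-P^n_tf=\int_0^tP^n_{t-s}(\mathcal J-\mathcal J^n)P_sf\,ds.
\]
For $s\leq t$ and any $N$, the function $(\mathcal J-\mathcal J^n)P_sf$ is bounded by a multiple of
\[
\sum_{\beta\in\Sp}{\bf 1}_{r_\beta>n}\,|\beta(Z)|^{-1}(1+|Z|)^{-N}e^{-\rho(Z^+)}.
\]
For large $N$ this tends to $0$ in $L^1(\phi_0\omega)$, because $k>0$. So Step 1 gives the stated inequalities for almost all $(X,Y)$.

Finally, apply these inequalities at time $t-2\epsilon$, compose on both sides with $h_\epsilon$, and let $\epsilon\to0$. The term $p$ tends to $p_t(X,wY)$ by continuity. The term $R_\bb$ becomes $h_t\,\mathbb P(\bb\text{ occurs in }(\epsilon,t-\epsilon))$, which increases to $R_\bb(t,X,Y)$.
\end{proof}

\section{The $W$-invariant case}\label{inv}

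For $\alpha\in\Sp$ and $\kappa=\kappa_\alpha$, put $\psi(a)=\psi_\alpha(a)=a^\kappa(1+a)^{1-\kappa}$. Since $a\psi'/\psi=(\kappa+a)/(1+a)$, this function is increasing, and $\psi(ua)\leq u^N\psi(a)$ for $u\geq1$. By (F2), ${\bf c}(\lambda)\asymp\prod_{\Sp}\psi_\alpha(1/\alpha(\lambda))$ on $\a^+$.

\subsection{The hypergeometric function}
Put $\Psi_\lambda=\omega^{1/2}e^{-\lambda}\phi_\lambda$. The following is an equivalent form of the conjecture in \cite{GS1}.

\begin{proposition}\label{hyp}
For $X,\lambda\in\a^+$, we have $\Psi_\lambda(X)\asymp\prod_{\alpha\in\Sp}\psi_\alpha(\min\{\alpha(X),1/\alpha(\lambda)\})$.
\end{proposition}

The proof uses the equation satisfied by $f=\omega^{1/2}G_\lambda$:
\begin{equation}\label{ode}
\partial_\xi f=\lambda(\xi)f+\sum_{\alpha\in\Sigma^+}k(\alpha)\,\alpha(\xi)\,(1+\coth\alpha)\,\sigma_\alpha f.
\end{equation}
The function $b(s)=s(1+\coth s)$ is positive. It is $\asymp1+s$ for $s\geq0$ and $\lesssim e^{s}$ for $s\leq0$.

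\begin{lemma}\label{ray}
For $X,\lambda\in\a^+$ and $\xi\in\overline{\a^+}$, we have $\phi_\lambda(X)\asymp G_\lambda(X)$ and
\[
0\leq\partial_\xi\log(e^{-\lambda}f)(X)\lesssim\sum_{\beta\in\Sp}\frac{\beta(\xi)}{\beta(X)\,(1+\beta(X)\beta(\lambda))}.
\]
\end{lemma}

\begin{proof}
Let $\varpi(Z)=\prod_{\Sp}(1+\alpha(Z)_-)$. We claim that if $\beta\in\Sp$ and $\beta(Z)>0$, then
\begin{equation}\label{weight}
1+\beta(Z)\leq\varpi(\sigma_\beta Z)/\varpi(Z)\leq(1+4\beta(Z))^N,
\end{equation}
with equality on the left when $\beta$ is simple.

Put $\chi(s)={\rm sgn}(s)\log(1+|s|)$. The logarithm of the quotient is
\[
\frac12\sum_{\alpha\in\Sp}\big[\chi(\alpha(Z))-\chi(\alpha(Z)-\alpha(\beta^\vee)\beta(Z))\big].
\]
The terms with $\sigma_\beta\alpha>0$ cancel out. The others have $0<\alpha(\beta^\vee)\leq4$, so each lies in $[0,2\log(1+4\beta(Z))]$. The term $\alpha=\beta$ equals $2\log(1+\beta(Z))$, and it is the only one left when $\beta$ is simple. This proves \eqref{weight}.

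List $W\cdot X$ as $Z_1=X,Z_2,\dots,Z_n$, so that $d_j=\lambda(X-Z_j)$ is nondecreasing. Put $y_j(r)=e^{-r\lambda(X)}\varpi(rZ_j)f(rZ_j)$. By \eqref{ode},
\[
r\,y_j'=-rd_j\,y_j+\sum_ia_{ji}\,y_i.
\]
Here $a_{jj}=r\frac d{dr}\log\varpi(rZ_j)$. If $Z_i=\sigma_\beta Z_j$, then
\[
a_{ji}=\frac{\varpi(rZ_j)}{\varpi(rZ_i)}\sum_{\alpha\in\{\beta,2\beta\}}k(\alpha)\,b(r\alpha(Z_j)).
\]
The other entries vanish. By \eqref{weight}, $0\leq a_{ji}\leq C$. If $j\geq2$, there is a simple $\beta$ with $\beta(Z_j)<0$. For $Z_i=\sigma_\beta Z_j$ we then have $i<j$ and $a_{ij}\geq c$.

Let $S_j=y_1+\dots+y_j$, and suppose that $S_n\lesssim S_j$ for all $r$, as is the case for $j=n$. Then
\[
rS_{j-1}'\geq-rd_jS_{j-1}+cy_j,\qquad ry_j'\leq-rd_jy_j+CS_j.
\]
So $Q=y_j/S_{j-1}$ satisfies $rQ'\leq C(1+Q)-cQ^2$, with $Q(0+)\leq1$. Hence $Q\lesssim1$, that is, $S_n\lesssim S_{j-1}$. By descending induction, $y_j\lesssim y_1$ for all $j$. As $\varpi\geq1$, this proves $\phi_\lambda(X)\asymp G_\lambda(X)$.

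Next, $y_1$ is increasing and $ry_j'\leq-rd_jy_j+Cy_1$. Integration over $[1/2,1]$ gives $y_j(1)\lesssim y_1(1)/(1+d_j)$. For $Z_j=\sigma_\beta X$ this yields
\[
\frac{f(\sigma_\beta X)}{f(X)}\lesssim\frac1{(1+\beta(X))(1+\beta(X)\beta(\lambda))}.
\]
Insert this in \eqref{ode}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hyp}]
First note that $G_{\lambda'}(X)\leq e^{|\lambda'-\lambda||X|}G_\lambda(X)$ for real $\lambda,\lambda'$. Indeed, let $Z\in W\cdot X$ maximize $G_{\lambda'}(rZ)/G_\lambda(rZ)$. By \eqref{ode} and $b>0$, the logarithmic derivative in $r$ of this quotient is at most $(\lambda'-\lambda)(Z)$.

We use induction on the rank, the case of rank $0$ being trivial. Let $\gamma$ be a simple root for which $a=\gamma(X)$ is largest, so that $|X|\asymp a$. Let $I$ be the set of the other simple roots. Define $\xi$ by $\gamma(\xi)=1$ and $\xi\perp I$.

Replacing $\lambda$ by $\lambda+\xi/a$ changes both sides of the estimate by bounded factors. So we may assume $\gamma(\lambda)>1/a$ and, by continuity, that $\lambda$ is generic. Since $\int_0^\infty a(a+r)^{-2}dr=1$, Lemma \ref{ray} gives $\Psi_\lambda(X+r\xi)\asymp\Psi_\lambda(X)$ for all $r\geq0$.

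Let $r\to\infty$ in (F2). Only the $w\in W_I$ and the $\mu$ in the span of $I$ survive. For these, the recursion for $\Gamma_\mu$ is that of the subsystem $\Sigma_I$, and ${\bf c}/{\bf c}^I$ is $W_I$-invariant. Writing $X_I,\lambda_I$ for the projections on the span of $I$, we obtain
\[
\Psi_\lambda(X)\asymp\frac{{\bf c}(\lambda)}{{\bf c}^I(\lambda_I)}\,\Psi^I_{\lambda_I}(X_I)
\asymp\Psi^I_{\lambda_I}(X_I)\prod_{\alpha\in\Sp\setminus\Sigma_I}\psi_\alpha(1/\alpha(\lambda)).
\]
The roots in the last product satisfy $\alpha(X)\geq a\geq1/\alpha(\lambda)$. The induction hypothesis concludes the proof.
\end{proof}

\subsection{The invariant heat kernel}
For $a,b\geq0$ and $X,Y\in\a^+$, put
\[
\vartheta_t(a,b)=\min\Big\{1,\frac{\psi(a)}{\psi(t/(b+\sqrt t))}\Big\},\qquad
\Theta_t(X,Y)=\prod_{\alpha\in\Sp}\vartheta_t(\alpha(X),\alpha(Y)).
\]
The function $\vartheta_t$ is increasing in $a$ and $b$. It changes by a bounded factor when $t$, $a$ or $b+\sqrt t$ does, and it equals $1$ for $a\geq\sqrt t$. Consequently
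\begin{equation}\label{theta}
\Theta_t(X,X+Y)\asymp\Theta_t(X,Y),\qquad
\Theta_t(X,Z)\lesssim\Big(1+\frac{|Z-Y|}{\sqrt t}\Big)^N\Theta_t(X,Y).
\end{equation}
Moreover,
\begin{equation}\label{theta2}
\vartheta_t(a,b)\,\vartheta_t(b,a)\asymp\frac{\psi(a)\,\psi(b)}{(t+ab)^\kappa\,(t+(1+a)(1+b))^{1-\kappa}}.
\end{equation}
Indeed, if $a,b\leq\sqrt t$, both sides are $\asymp\psi(a)\psi(b)/\psi(\sqrt t)^2$. If $b\geq\max\{a,\sqrt t\}$, both are $\asymp\psi(a)/\psi(a+t/b)$, because $1+t/b\asymp1+t/(1+b)$.

\begin{proposition}\label{radial}
We have $h_t\asymp\hh_t$ on $\a^+\times\a^+$. Equivalently,
\[
U_t(X,Y):=e^{|\rho|^2t}\,\omega(X)^{1/2}\omega(Y)^{1/2}\,\frac{h_t(X,Y)}{g_t(X-Y)}\asymp\Theta_t(X,Y)\,\Theta_t(Y,X).
\]
\end{proposition}

\begin{proof}
The two forms are equivalent by \eqref{theta2}. Corollary \ref{mono}(i), the symmetry of $p_t$ and Proposition \ref{clocks} give
\begin{equation}\label{M}
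U_t(X,Y)\lesssim U_t(X',Y')\qquad\text{if }X'-X,\ Y'-Y\in\overline{\a^+}.
\end{equation}
Put $M=(X+Y)/2$. The semigroup law and Corollary \ref{mono}(ii) read
\begin{align}
U_{2t}(X,Y)&=\int_{\a^+}g_{t/2}(Z-M)\,U_t(X,Z)\,U_t(Y,Z)\,dZ,\label{S}\\
\Psi_\lambda(X)&=\int_{\a^+}g_t(Z-X-2t\lambda)\,U_t(X,Z)\,\Psi_\lambda(Z)\,dZ.\label{E}
\end{align}
Choose $2t\lambda=Y+\sqrt t\,E$ and put $Z_0=X+2t\lambda$. By Proposition \ref{hyp}, we have $\Psi_\lambda(X)\asymp{\bf c}(\lambda)\Theta_t(X,Y)$. Also $\Psi_\lambda\lesssim{\bf c}(\lambda)$ on $\a^+$, and $\Psi_\lambda\asymp{\bf c}(\lambda)$ on $Z_0+\a^+$.

{\bf Upper bound.} Restrict \eqref{E} to $Z_0+\a^+$, which has Gaussian mass $1/|W|$. By \eqref{M}, we get $U_t(X,Y)\lesssim\Theta_t(X,Y)$. Insert this bound twice in \eqref{S} and use \eqref{theta}:
\[
U_{2t}(X,Y)\lesssim\Theta_t(X,M)\Theta_t(Y,M)\asymp\Theta_t(X,Y)\Theta_t(Y,X).
\]

{\bf Lower bound.} By \eqref{E}, we have $\Theta_t(X,Y)\lesssim\int g_t(Z-Z_0)U_t(X,Z)\,dZ$. By the bound $U_t\lesssim\Theta_t$ and \eqref{theta}, the region $|Z-Z_0|>K_1\sqrt t$ contributes $o(1)\,\Theta_t(X,Y)$ as $K_1\to\infty$, uniformly. Fix $K_1$ large and apply \eqref{M} on the remaining ball. For some constant $K$,
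\[
\Theta_t(X,Y)\lesssim U_t(X,X+Y+K\sqrt t\,E).
\]
Apply this to the pair $(X/2,Y/2)$. For $Z\in M+K\sqrt t\,E+\a^+$, it gives
\[
U_t(X,Z)\gtrsim U_t(X/2,M+K\sqrt t\,E)\gtrsim\Theta_t(X,Y).
\]
Likewise $U_t(Y,Z)\gtrsim\Theta_t(Y,X)$. This set of points $Z$ has a fixed positive Gaussian mass in \eqref{S}.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{PA}

\subsection{The bridge near a wall}
Fix $t>0$, $X,Y\in\a^+$ and $\beta\in\Sp$. For $0<s<t$, write
\[
\ell=\ell(s)=X+\tfrac st(Y-X),\qquad\varsigma^2=\tfrac{s(t-s)}t,\qquad a=\beta(X),\quad b=\beta(Y),\quad\ell_\beta=\beta(\ell).
\]

\begin{lemma}\label{bridge}
Under $\mathbb P$, the density of $\beta(\X_s)$ at $z>0$ is
\[
\lesssim\varsigma^{-1}\,e^{-c(z-\ell_\beta)^2/\varsigma^2}\,\min\{1,\psi(z)/\psi(\varsigma)\}^2.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{radial}, the density of $\X_s$ is proportional, up to bounded factors, to $g_{\varsigma^2}(Z-\ell)\prod_\alpha F_\alpha(\alpha(Z))$. Here
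\[
F_\alpha(z)=\vartheta_s(\alpha(X),z)\,\vartheta_s(z,\alpha(X))\,\vartheta_{t-s}(\alpha(Y),z)\,\vartheta_{t-s}(z,\alpha(Y)).
\]
Each $F_\alpha$ is increasing, and $F_\alpha(uz)\leq u^NF_\alpha(z)$ for $u\geq1$. Integrating over $\ell+\varsigma E+\a^+$ shows that the normalizing constant is $\gtrsim\prod F_\alpha(\alpha(\ell)+\varsigma)$. Each quotient $F_\alpha(\alpha(Z))/F_\alpha(\alpha(\ell)+\varsigma)$ is $\lesssim(1+|Z-\ell|/\varsigma)^N$.

It remains to gain the last factor when $z=\beta(Z)\leq\varsigma$. Since $\ell_\beta/\varsigma^2=a/s+b/(t-s)$, we have $s/(a+\sqrt s)\geq\varsigma/(1+\ell_\beta/\varsigma)$. Hence
\[
\frac{\vartheta_s(z,a)}{\vartheta_s(\ell_\beta+\varsigma,a)}\leq\Big(1+\frac{\ell_\beta}\varsigma\Big)^N\frac{\psi(z)}{\psi(\varsigma)}.
\]
The same bound holds for $\vartheta_{t-s}(z,b)$. As $\ell_\beta/\varsigma\leq1+|z-\ell_\beta|/\varsigma$, the Gaussian absorbs all the polynomial factors.
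\end{proof}

Put
\[
\delta(s)=\frac s{s+a},\qquad\tilde r(s,z)=\sinh^{-2}(z+\delta(s)),\qquad A(t,Y)=\mathbb E\int_0^t\tilde r(s,\beta(\X_s))\,ds.
\]
Then $\NN_\beta*h\asymp h\,A$.

\begin{lemma}\label{kato}
We always have $A(t,Y)\lesssim1$. If $\beta(Y)\leq\delta(t)$, then $A(t,Y)\gtrsim1$.
\end{lemma}

\begin{proof}
We have $\tilde r\lesssim e^{-2z}+(z+s/a)^{-2}$. By Lemma \ref{bridge}, $\mathbb E\,e^{-2\beta(\X_s)}\lesssim\min\{1,\varsigma^{-3}\}$, and the integral of this bound over $(0,t)$ is $\lesssim1$. Splitting at $z=\ell_\beta/2$, the same lemma gives, for any $u>0$,
\begin{equation}\label{mom}
\mathbb E\,(\beta(\X_s)+u)^{-2}\lesssim(\ell_\beta+u)^{-2}+(\varsigma u)^{-1}e^{-c\ell_\beta^2/\varsigma^2}.
\end{equation}
So the first assertion follows from
\begin{equation}\label{ints}
\int_0^t\frac{ds}{(\ell_\beta+s/a)^2}\lesssim1,\qquad\int_0^t\frac a{s\,\varsigma}\,e^{-c\ell_\beta^2/\varsigma^2}\,ds\lesssim1.
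\end{equation}
To check \eqref{ints}, use $\ell_\beta\geq a(t-s)/t$. On $(0,t/2)$ the integrands are $\lesssim(a+s/a)^{-2}$ and $\lesssim as^{-3/2}e^{-ca^2/s}$. On $(t/2,t)$, with $\tau=t-s$ and $v=a/t$, they are $\lesssim(v\tau+1/v)^{-2}$ and $\lesssim v\tau^{-1/2}e^{-cv^2\tau}$. The integrals of these four functions over $(0,\infty)$ do not depend on $a$ or $v$.

By Lemma \ref{bridge}, $\beta(\X_s)\leq\ell_\beta+C\varsigma$ with probability at least $1/2$. Hence
\begin{equation}\label{low}
A(t,Y)\geq\frac12\int_0^t\sinh^{-2}(\ell_\beta+C\varsigma+\delta(s))\,ds.
\end{equation}
Suppose $b\leq\delta:=\delta(t)$, and note that $\delta\leq\min\{1,t/a\}$. If $\delta^2\leq t$, the argument of $\sinh$ is $\lesssim\delta$ on $(t-\delta^2,t)$. If $\delta^2>t$, then $a^2<t<1$ and the argument is $\lesssim a$ on $(0,a^2)$. In both cases $A\gtrsim1$.
\end{proof}

\subsection{Adding one reflection}

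\begin{proposition}\label{step}
Let $\beta\bb$ be the word $\bb$ preceded by $\beta$. Then $R_{\beta\bb}\asymp\NN_\beta*R_\bb$.
\end{proposition}

\begin{proof}
{\bf Lower bound.} Since $c\,\tilde r\leq r_\beta$, we may thin the clock $\beta$ to the intensity $c\,\tilde r(s,\beta(\X_s))$. By Jensen's inequality and Lemma \ref{kato}, the first ring of the thinned clock and the position $Z$ at that time have joint density at least
\[
h_s(X,Z)\,e^{-cA(s,Z)}\,c\,\tilde r(s,\beta(Z))\gtrsim\NN_\beta(s,X,Z).
\]
We then require $\bb$ to occur afterwards, and use the Markov property.

{\bf Upper bound.} Call a ring of $\beta$ at time $s$ \emph{useful} if $\bb$ occurs after $s$. Call it \emph{close} if $\beta(\X_s)\leq\delta(s)$. At rings that are not close, $r_\beta\lesssim\tilde r$. Bounding a probability by an expected number of rings, we see that the useful rings that are not close contribute $\lesssim\NN_\beta*R_\bb$.

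For the close rings, truncate all the clocks at level $n$. Decompose according to the \emph{last} useful close ring. The contribution is
\[
\int_0^t\int_{\a^+}h_s(X,Z)\,\Lambda(s,Z)\,\omega(Z)\,dZ\,ds.
\]
Here $\Lambda\geq0$ is supported in $\{\beta(Z)\leq\delta(s)\}$, and it depends only on the evolution from $(s,Z)$ to $(t,Y)$. On this support, Lemma \ref{kato} gives $h_s(X,Z)\lesssim(\NN_\beta*h)(s,X,Z)$.

Now apply the same decomposition, with the same function $\delta$, to a bridge starting at $(s',Z')$. The event being decomposed implies that $\bb$ occurs, so
\[
\int_{s'}^t\int_{\a^+}h_{s-s'}(Z',Z)\,\Lambda(s,Z)\,\omega(Z)\,dZ\,ds\leq R_\bb(t-s',Z',Y).
\]
By Fubini's theorem, the close rings also contribute $\lesssim\NN_\beta*R_\bb$, uniformly in $n$. Let $n\to\infty$.
\end{proof}

Since $R_\emptyset=h\asymp\hh$, Theorem \ref{A} follows from Propositions \ref{clocks} and \ref{step}. The same two propositions give, for $X\in\a^+$, regular $Y\in\a$ and $\beta\in\Sp$,
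\begin{equation}\label{rec}
p_t(X,Y)\gtrsim\int_0^t\int_{\a^+}\NN_\beta(s,X,Z)\,p_{t-s}(\sigma_\beta Z,Y)\,\omega(Z)\,dZ\,ds.
\end{equation}

\section{Proof of Theorem \ref{B}}\label{PB}

By continuity we may assume that $X$ and $Y$ are regular. In this section all times are bounded below by a positive constant, on which the other constants may depend. For $a,b\in\R$ and $X,Y\in\a$, put
\begin{gather*}
n(a,b)=1+|a|+|b|+(ab)_+,\qquad q_t(a,b)=\min\{1,n(a,b)/t\},\\
V_t(X,Y)=\prod_{\alpha\in\Sp}q_t(\alpha(X),\alpha(Y)),\\
\PP_t(X,Y)=e^{-|\rho|^2t-\rho(X^++Y^+)}\,g_t(X-Y)\,V_t(X,Y).
\end{gather*}
Thus $n=(1+|a|)(1+|b|)$ if $ab\geq0$, and $n=1+|a-b|$ if $ab\leq0$. We must prove that $p_t\asymp\PP_t$. Clearly
\begin{equation}\label{slow}
q_t(a',b)\leq(1+|a'-a|)\,q_t(a,b).
\end{equation}
For $a,b\geq0$ we have $t+(1+a)(1+b)\lesssim(t+ab)(1+|a-b|/t)$. So for $X,Y$ in the same chamber,
\begin{equation}\label{same}
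\PP_t(X,Y)\lesssim h_t(X^+,Y^+)\lesssim(1+|X-Y|/t)^N\,\PP_t(X,Y).
\end{equation}

\subsection{Two convolution inequalities}

\begin{lemma}\label{R1}
Let $s\leq t/2$ and $z=a+(b-a)s/t+\eta\sqrt s$. Then
\[
q_s(a,z)\,q_{t-s}(z,b)\lesssim(1+|\eta|)^2\,q_t(a,b).
\]
\end{lemma}

\begin{proof}
Write $\preceq$ for $\lesssim$ up to a factor $1+|\eta|$, and put $v=|b-a|/t$. We may assume $a\geq0$. Since $q\leq1$, it suffices to compare the left side with $n(a,b)/t$.

Suppose $v^2s\leq1$. Then $u=|z-a|\preceq\sqrt s$. Hence $q_s(a,z)\preceq(1+a)/\sqrt s$, and $q_s(a,z)\preceq1/\sqrt s$ if $z<0$. Also
\[
n(z,b)\leq n(a,b)+u+u\,|b|\,{\bf 1}_{zb>0}.
\]
Multiplying, we get $q_s(a,z)\,n(z,b)\lesssim(1+|\eta|)^2n(a,b)$, as required.

Suppose $v^2s>1$. Then $1+|z-a|\preceq vs$ and $1+|z-b|\preceq v(t-s)$. If $b\leq0$, then $za\leq0$ or $zb\leq0$, so one factor is $\preceq v\leq n(a,b)/t$.

If $b>0$, put $m=\min\{a,b\}$, so that $n(a,b)/t\geq(1+m)v$. This exceeds $1$ when $m\geq vs$. When $m<vs$, let $s'\in\{s,t-s\}$ be the time in the factor containing $m$. That factor is at most $(1+m)(1+|z|)/s'\preceq(1+m)v$.
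\end{proof}

Fix $\lambda$ in a bounded set and $\tau\in[1/(2|W|),1]$. Put
\[
\mathcal D_s(X,Y)=\frac{|Y-X-2s\lambda|}{\sqrt s},\qquad Q^N_s(X,Y)=\frac{V_s(X,Y)}{s^{d/2}\,(1+\mathcal D_s(X,Y))^N}.
\]

\begin{lemma}\label{3G}
For every $N$ there is $N'$ such that, for $\beta\in\Sp$ and $t\in\tau{\bf N}$,
\[
\sum_{s\in\tau{\bf N},\ 0<s<t}\ \int_\a Q^{N'}_s(X,Z)\,e^{-c|\beta(Z)|}\,Q^{N'}_{t-s}(Z,Y)\,dZ\lesssim Q^N_t(X,Y).
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $s\leq t/2$. Put $\eta=|Z-\ell(s)|/\sqrt s$ and $\mathcal D=\mathcal D_t(X,Y)$. Then $\eta+\mathcal D\lesssim\mathcal D_s(X,Z)+\mathcal D_{t-s}(Z,Y)$. So any fixed powers of $1+\eta$ and $1+\mathcal D$ can be absorbed by increasing $N'$.

Apply Lemma \ref{R1} to the roots $\alpha\neq\beta$. For $\beta$, write $a,b,z$ for its values at $X,Y,Z$. By \eqref{slow},
\[
q_s(a,z)\,q_{t-s}(z,b)\lesssim(1+|z|)^2\,\frac{1+|a|}s\,q_t(a,b).
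\]
Put $v=(b-a)/t$, and note that $1+|a+vs|/\sqrt s\lesssim(1+\eta)(1+|z|)$. Integrating in $Z$, we bound the term of index $s$ by a multiple of
\[
Q^{N+2}_t(X,Y)\,\frac{1+|a|}{s^{3/2}}\Big(1+\frac{|a+vs|}{\sqrt s}\Big)^{-2}.
\]
As $|v|\lesssim1+\mathcal D$, the sum in $s$ may be replaced by an integral at the cost of a factor $(1+\mathcal D)^2$.

It remains to bound $\int_0^\infty|a|s^{-3/2}(1+|a+vs|/\sqrt s)^{-2}ds$. If $av\geq0$, drop $v$. If $av<0$, substitute $u=(a+vs)/\sqrt s$, which is monotone with $|du|\geq\frac12|a|s^{-3/2}ds$. In both cases the integral is at most $4$.
\end{proof}

\subsection{The upper bound}
Let $(t,X_0,Y_0)$ satisfy \eqref{poly}, and put $\lambda=(Y_0-X_0)/2t$. Then $|\lambda(\alpha^\vee)|\leq2-\varepsilon$ for every root $\alpha$. Let $n=\lceil t\rceil|W|$ and $\tau=t/n$.

Let $J$ be the kernel $p_\tau$ restricted to pairs of points in different chambers. Write $p_t$ as the $n$-fold composition of $p_\tau$, and record the $n$ increments of the chamber as elements of $W$. Erasing loops selects $m<|W|$ nontrivial increments with the same product. Summing freely over each of the other increments turns $p_\tau$ into $H_\tau$. Hence, as kernels on $\a$,
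\begin{equation}\label{disc}
p_t\leq\sum_{m<|W|}\ \sum_{n_0+\dots+n_m=n-m}H_{n_0\tau}\,J\,H_{n_1\tau}\cdots J\,H_{n_m\tau}.
\end{equation}
Here $H_0$ is the identity. Since $n\geq|W|$, at least one $n_i$ is nonzero.

For a kernel $K$ of duration $s$, put
\[
\tilde K(X,Y)=K(X,Y)\,e^{\rho(X^++Y^+)+\lambda(Y-X)+s(|\rho|^2-|\lambda|^2)}.
\]
These kernels compose with respect to $d\tilde\omega=\omega(Z)e^{-2\rho(Z^+)}dZ\leq dZ$. Call a family $(K_s)$, indexed by $s=\tau,2\tau,\dots$, \emph{tame} if $\tilde K_s\lesssim Q_s^N$ for every $N$. By \eqref{same}, the family $(H_s)$ is tame.

To control $J$, suppose that $|\mu(\alpha^\vee)|\leq2$ for all roots, and put
\[
\varphi_\mu=e^\mu\prod_{\alpha\in\Sigma^+}\cosh^{-k(\alpha)}\alpha,\qquad\text{so that }\varphi_\mu(Z)\asymp e^{\mu(Z)-\rho(Z^+)}.
\]
Then
\[
\frac{L\varphi_\mu}{\varphi_\mu}=O(1)+\sum_{\alpha\in\Sigma^+}k(\alpha)|\alpha|^2\Big[\mu(\alpha^\vee)\coth\alpha+\frac{e^{-\mu(\alpha^\vee)\alpha}-1}{\sinh^2\alpha}\Big].
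\]
The brackets are bounded near the walls by cancellation. They are bounded at infinity because $|\mu(\alpha^\vee)|\leq2$. Gronwall's lemma, applied to radial cut-offs of $\varphi_\mu$, gives $P_\tau\varphi_\mu\lesssim\varphi_\mu$. The cut-off errors vanish in the limit by Proposition \ref{radial}.

Taking $\mu$ near $\lambda$, we obtain $\int\tilde J(X,Z)\,e^{c|Z-X|}\,d\tilde\omega(Z)\lesssim1$ with $c=c(\varepsilon)>0$. On the support of $J$ we have $|Z-X|\gtrsim\min_\beta|\beta(X)|$. Therefore, for every $N$,
\[
\int\tilde J(X,Z)\,(1+|Z-X|)^N\,d\tilde\omega(Z)\lesssim\sum_{\beta\in\Sp}e^{-c|\beta(X)|}.
\]
Using $-\lambda$ instead of $\lambda$, we get the same bound for integration in the first variable.

Let $K$ and $K'$ be tame. By \eqref{slow}, the families $JK$ and $KJ$ are tame, and moreover
\[
\widetilde{JK_s}(X,Y)\lesssim\sum_{\beta\in\Sp}e^{-c|\beta(X)|}\,Q^N_{s+\tau}(X,Y).
\]
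By Lemma \ref{3G}, the family $\sum_{s+s'+\tau=u}K_sJK'_{s'}$, indexed by $u$, is tame as well.

Split \eqref{disc} according to which of the $n_i$ vanish. This gives boundedly many terms, each built from $(H_s)$ by these three operations. Hence $\tilde p_t\lesssim Q^0_t$. At $(X_0,Y_0)$ this is the bound $p_t\lesssim\PP_t$.

\subsection{The lower bound}
We prove more: for each $K\geq1$, we have $p_t\gtrsim\PP_t$ whenever $t\geq1/K$ and $|X-Y|\leq Kt$. The constants may now depend on $K$. We use induction on the number of walls separating $X$ from $Y$. If there is none, \eqref{same} and Proposition \ref{clocks} apply.

In this range, $\PP_t(X,Y)$ changes by a bounded factor if $X$ and $Y$ move by bounded distances and $t$ is replaced by $t-1/2K$. Write $p_t$ as the composition of $p_{1/4K}$, $p_{t-1/2K}$ and $p_{1/4K}$, and apply the case of no wall to the outer factors. After increasing $K$, this allows us to assume $|\alpha(X)|,|\alpha(Y)|\geq1$ for all roots.

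By symmetry and $W$-invariance, we may also assume that $X\in\a^+$ and that
\[
\mathcal B=\{\alpha\in\Sp\colon\alpha(X+Y)\leq0\}
\]
is not empty.

Let $T<t/2$ be the first time at which $\alpha(\ell(T))=\sqrt T$ for some $\alpha\in\mathcal B$. Up to that time $\ell(s)\in\a^+$. Every root of $\mathcal B$ has a simple root of $\mathcal B$ in its support. So the equality holds for a simple root $\beta\in\mathcal B$. With $v=\beta(X-Y)/t\lesssim1$, we have
\[
1\leq\beta(X)=\sqrt T\,(1+v\sqrt T).
\]
Hence $T\gtrsim1$ and $\beta(X)\lesssim T$. Put $\Delta=T/(2+2v\sqrt T)$. In \eqref{rec}, keep only the region where
\[
s\in[T-\Delta,T],\qquad\beta(Z)\in[1,2],\qquad\gamma(Z-\ell(s))\in[\sqrt s,2\sqrt s]\ \text{ for simple }\gamma\neq\beta.
\]
Its measure is $\asymp\Delta\,T^{(d-1)/2}$. On it, $|Z-\ell(s)|\lesssim\sqrt s$ and $\omega(Z)\asymp e^{2\rho(Z)}$. Also $\alpha(Z)\asymp\alpha(\ell(s))+\sqrt s$ for $\alpha\in\Sp\setminus\{\beta\}$.

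One wall fewer separates $\sigma_\beta Z$ from $Y$, and $|\sigma_\beta Z-Z|\lesssim1$. By the induction hypothesis, the integrand in \eqref{rec} is therefore
\[
\gtrsim\PP_s(X,Z)\,\PP_{t-s}(Z,Y)\,e^{2\rho(Z)}\asymp\PP_t(X,Y)\,T^{-d/2}\,\frac{V_s(X,Z)\,V_{t-s}(Z,Y)}{V_t(X,Y)}.
\]
Let $\alpha\neq\beta$, with values $a,b,z$ at $X,Y,Z$. We check in three cases that $q_s(a,z)\,q_{t-s}(z,b)\gtrsim q_t(a,b)$.
\begin{itemize}
\item If $b>0$, then $z\gtrsim a+bs/t+\sqrt s$. So $az/s$, $zb/t$ and their product are all $\gtrsim ab/t$.
\item If $\alpha\in\mathcal B$, then $|b|\geq a\geq\sqrt s$. So $q_s(a,z)\asymp1$ and $q_{t-s}(z,b)\gtrsim q_t(a,b)$.
\item If $-a<b<0$, then $q_s(a,z)\gtrsim\min\{1,a/\sqrt s\}$ and $q_{t-s}(z,b)\gtrsim(a+\sqrt s)/t$. The product is $\gtrsim a/t\asymp q_t(a,b)$.
\end{itemize}
For the root $\beta$, we have $q_s(a,z)\asymp\beta(X)/T$ and $q_{t-s}(z,b)\gtrsim q_t(a,b)$. Altogether,
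\[
p_t(X,Y)\gtrsim\PP_t(X,Y)\,\Delta\,\beta(X)\,T^{-3/2}=\tfrac12\,\PP_t(X,Y).
\]
This completes the proof of Theorem \ref{B}.

\section{The rank 1 case}\label{one}

Let $\Sigma$ be $A_1$ or $BC_1$, normalized so that the indivisible positive root is $\alpha(X)=X$. For points of opposite signs, it suffices by symmetry to consider $p_t(a,-b)$ with $0<a\leq b$. The case $a\geq1$, $a+b\leq t$ is covered by Theorem \ref{B}. The other cases are as follows.

\begin{proposition}\label{rk1}
If $a\leq1$, then $p_t(a,-b)\asymp\hh_t(a,b)\,t/(t+ab)$. If $a\geq1$ and $a+b\geq t$, then
\[
p_t(a,-b)\asymp e^{-\rho^2t-\rho(a+b)}\int_0^\infty e^{-2z}\,{\rm erfc}\Big(\frac{|a-z|+|b-z|}{2\sqrt t}\Big)\,dz.
\]
\end{proposition}

\begin{proof}
By Theorem \ref{A}, $p_t(a,-b)\asymp\hh_t(a,b)\,A$, with $A$ as in Lemma \ref{kato}.

{\bf Case $a\leq1$.} Restricting \eqref{low} to $s\leq\min\{a^2,at/b\}$ gives $A\gtrsim\min\{1,t/ab\}$. Since $A\lesssim1$, we may assume $ab\geq t$ for the upper bound. Use \eqref{mom} with $u=\delta(s)$. We have
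\[
\int_0^t\frac{ds}{\ell_\beta^2}=\frac t{ab},\qquad\frac{\ell_\beta^2}{\varsigma^2}\geq\frac{4ab}t,\qquad\frac1{\delta(s)}\leq\frac as+\frac b{t-s}.
\]
By \eqref{ints} and its symmetric version, $A\lesssim t/ab+e^{-cab/t}\lesssim t/ab$.

{\bf Case $a\geq1$, $a+b\geq t$.} A Laplace transform in $t$ shows that the stated integral equals $4I$, where
\[
I=\int_0^t\int_0^\infty g_s(a-z)\,g_{t-s}(b-z)\,e^{-2z}\,dz\,ds.
\]
We must compare $I$ with the integral in which $e^{-2z}$ is replaced by $U_s(a,z)\,U_{t-s}(z,b)\,\tilde r(s,z)$.

We have $U\lesssim1$, and $\tilde r\lesssim e^{-2z}$ for $z\geq1/2$. For $z\leq1/2$, we have $\tilde r\leq(1+a/s)^2$, and this factor is absorbed by the shift $z\mapsto z+1/4$ in the Gaussians. This gives the upper bound.

On $\{z\geq1/2,\ s\leq32a\}$ we have $U_sU_{t-s}\,\tilde r\asymp e^{-2z}$. It remains to see that this set carries a fixed proportion of $I$. The shift $z\mapsto z+1/2$ takes care of the condition on $z$.

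If $t>32a$, then $v=(b-a)/t\geq1/2$. The integral in $z$ equals $g_t(b-a)$ times the expectation of $e^{-2\zeta}{\bf 1}_{\zeta>0}$, where $\zeta$ is normal with mean $a+vs$ and variance at most $2s$. This expectation is $\gtrsim e^{-2a}$ for $s\leq1/v$. For all $s$ it is at most the expectation of $e^{-\zeta/4}$, hence at most $e^{-vs/8}$. So the times $s\geq32a$ contribute $\lesssim g_t(b-a)e^{-2a}/v$, and the times $s\leq1/v$ contribute at least a fixed multiple of this.
\end{proof}

\begin{remark}\label{sharp}
The exponent in the last integral of Proposition \ref{rk1} is $-2z-(|a-z|+|b-z|)^2/4t$. Its maximum over $z\geq0$ is
\[
\left\lbrace\begin{array}{cl}
-(a+b)^2/4t&\hbox{if $a+b\leq2t$},\\
t-a-b&\hbox{if $b-a\leq2t\leq a+b$},\\
-2a-(b-a)^2/4t&\hbox{if $2t\leq b-a$}.
\end{array}\right.
\]
Take $a=b=\theta t$ with $\theta>1$ and $t$ large. Integrating over $z\in[a-t,a-t+1]$ shows that $p_t(a,-a)/\PP_t(a,-a)\gtrsim e^{(\theta-1)^2t}$. Hence Theorem \ref{B} is false if $2-\varepsilon$ is replaced by any constant larger than $2$.
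\end{remark}

\end{document}
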